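\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A direct proof of the convergence of Bergman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berman and Witt Nystr\"om that the scaled Bergman measures of high powers of a line bundle tend to the equilibrium measure. The line bundle and the compact complex manifold are arbitrary, and the Bernstein--Markov property is needed only for the given weight. The proof applies Jensen's inequality to each member of a doubly orthogonal basis. Combined with the submean inequality and local pluripotential theory, this shows that every limit of the Bergman measures is at most the equilibrium measure. Equality follows because the total masses agree. We use neither the Monge--Amp\`ere energy, nor any regularity of envelopes, nor the smooth case of the theorem.
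\end{abstract}

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$, and $L$ a holomorphic line bundle on $X$ with tensor powers $kL$. We write metrics on $L$ as $e^{-\varphi}$ and call $\varphi$ a weight, so that the difference of two weights is a function on $X$. Fix a continuous weight $\varphi$ and a finite positive measure $\mu$ carried by a compact set $K$. We assume that
$$\|s\|_{\mu,k\varphi}^2:=\int_X|s|^2e^{-k\varphi}\,d\mu$$
defines a norm on $H^0(X,kL)$, a space whose dimension we denote by $N_k$. With $\{s_i\}$ any orthonormal basis, the Bergman function and the scaled Bergman measure are
$$B_{k\varphi}:=\sum_i|s_i|^2e^{-k\varphi},\qquad \beta_k:=k^{-n}B_{k\varphi}\,\mu .$$
The mass of $\beta_k$ is $N_k/k^n$. The measure $\mu$ is \emph{Bernstein--Markov} with respect to $(K,\varphi)$ if there are constants $D_k$ with $k^{-1}\log D_k\to0$ such that
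\begin{equation}\label{BM}
\sup_K|s|^2e^{-k\varphi}\le D_k\|s\|^2_{\mu,k\varphi},\qquad s\in H^0(X,kL).
\end{equation}

The limit of $\beta_k$ is described by the equilibrium weight
$$P_K(\varphi):=\big(\sup\{\tau:\ \tau\text{ a psh weight on }L,\ \tau\le\varphi\text{ on }K\}\big)^*,$$
where psh stands for plurisubharmonic and the star for upper semicontinuous regularization. As always in this definition, $K$ is taken to be nonpluripolar, which makes the supremum bounded above. Thus $P_K(\varphi)$ is a psh weight, or is identically $-\infty$ if $L$ has no psh weights. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(u)=(dd^cu)^n/n!$. The \emph{equilibrium measure} $\MA(P_K(\varphi))$ is the Bedford--Taylor measure on the open set where $P_K(\varphi)$ is locally bounded, extended by zero.

When $\mu$ is a volume form and $\varphi$ is smooth, the convergence of $\beta_k$ to this measure is due to Bouche \cite{Bouche} and Tian \cite{Tian} for positive curvature, and to Berman \cite{B09} for arbitrary curvature on a projective manifold. Bloom and Levenberg \cite{BL} treated Bernstein--Markov measures in the plane. The general result is due to Berman and Witt Nystr\"om \cite{BWN}, who asked that $\mu$ be \emph{stably} Bernstein--Markov, so that (\ref{BM}) also holds for small perturbations of $\varphi$. Stability was removed in their paper with Boucksom \cite{BBWN}. There $L$ is big, meaning that $\limsup N_k/k^n>0$. The following statement contains both versions.

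\begin{theorem}\label{main}
Let $L$ be a holomorphic line bundle with a continuous weight $\varphi$ on a compact complex manifold $X$, and let $K\subset X$ be compact and nonpluripolar. If $\mu$ is Bernstein--Markov with respect to $(K,\varphi)$, then $\beta_k\to\MA(P_K(\varphi))$ weakly.
\end{theorem}

The proofs in \cite{BWN,BBWN} start from the two main theorems of Berman and Boucksom \cite{BB}. One says that the normalized logarithmic volumes of the unit balls of $H^0(X,kL)$ converge to the Monge--Amp\`ere energy of $P_K(\varphi)$. The other says that this energy is differentiable in $\varphi$. These rest in turn on the $C^{1,1}$ regularity of envelopes and the Bergman kernel asymptotics of \cite{B09}, and on integration by parts and the comparison principle in big classes \cite{BEGZ}.

Here all of this is replaced by one elementary inequality. If $\beta$ is a weak limit of a subsequence of $\beta_k$, then for \emph{every} smooth weight $w$,
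\begin{equation}\label{intro}
\int_X(\varphi-w)\,d\beta\ \le\ \int_{\{dd^cw>0\}}\big(P_K(\varphi)-w\big)_+\,\MA(w).
\end{equation}
The right side ignores the set where $w\ge P_K(\varphi)$, so no control of the curvature of $w$ is needed there. Useful weights can therefore be built from cutoff functions and convolutions in a single chart. One choice of $w$ shows that $\beta$ does not charge pluripolar sets, and a second shows that $\beta\le\MA(P_K(\varphi))$. It remains to compare total masses. For this we quote the formula for the volume of a line bundle, which is also an input to the earlier proofs.

Several ideas are borrowed. Lemma \ref{morse} is the local Morse inequality of Berndtsson and Berman \cite{Bern03,B04}, whose short proof we include. The plan of combining an upper bound with equality of masses comes from \cite{B09}. Jensen's inequality takes the place of the concavity of logarithmic volumes observed in \cite{BWN}. Perturbing a weight by $tv$ at a cost of $O(t^2)$, without keeping it psh, is modelled on Yuan's form \cite{Yuan} of the variational argument of Szpiro, Ullmo and Zhang. A different comparison inequality for Bergman measures appears in \cite{Bern15}. What is new, to our knowledge, is (\ref{intro}) and the deduction of the theorem from it.

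\section{Proof of Theorem 1.1}

Write $\psi:=P_K(\varphi)$. We assume that $L$ is big until the last step of the proof, where we check that otherwise both sides vanish. The following standard results will be used.

\begin{itemize}
\item[(A)] (Bedford--Taylor \cite{BT}.) For a locally bounded psh function $u$, the measure $\MA(u)$ does not charge pluripolar sets, and $\MA(u_j)\to\MA(u)$ weakly if psh functions $u_j$ decrease to $u$. The supremum of a family of psh functions that is locally uniformly bounded above equals its upper semicontinuous regularization outside a pluripolar set.

\item[(B)] (Chern--Levine--Nirenberg inequality \cite[Ch.~III, \S3]{Dem}.) If $S$ is a compact subset of a ball $U\subset\mathbb C^n$, then for all smooth psh functions $\rho$ and $u$ on $U$,
$$\int_S|\rho|\,\MA(u)\le C_{S,U}\,\|\rho\|_{L^1(U)}\,\sup_U|u|^n .$$

\item[(C)] (Volume formula \cite{Bou,BEGZ}, recalled in this form in the preliminaries of \cite{BB}.) Let $L$ be big, and let $\tau$ be a psh weight with minimal singularities, meaning that every psh weight on $L$ is at most $\tau+O(1)$. Then $\int_X\MA(\tau)=\lim_kN_k/k^n$.
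\end{itemize}
The number in (C) depends only on $L$. For ample $L$, both sides equal $c_1(L)^n/n!$, by Stokes' theorem and the Hilbert polynomial.

We record some consequences of the definition of $\psi$. Any psh weight lies below $\varphi$ after subtracting a constant, so $\psi$ has minimal singularities. By (A),
\begin{equation}\label{qe}
\psi\le\varphi\quad\text{on $K$ outside a pluripolar set.}
\end{equation}
For a nonzero $s\in H^0(X,kL)$, the psh weight $k^{-1}\log\big(|s|^2/(D_k\|s\|^2_{\mu,k\varphi})\big)$ is at most $\varphi$ on $K$, by (\ref{BM}). Hence
\begin{equation}\label{growth}
|s|^2\le D_k\|s\|^2_{\mu,k\varphi}\,e^{k\psi}\quad\text{on }X.
\end{equation}
Since $L$ is big, some $kL$ has a nonzero section. Fix one, and let $Z$ be its zero set. Then $Z$ is pluripolar, and $\psi$ is locally bounded on $X\setminus Z$ by (\ref{growth}).

Fix also a smooth positive volume form $dV$ of mass one. A \emph{ball} in $X$ will be a set $U=\{|z|<1\}$, where the coordinates $z$ and a trivialization of $L$ are given near $\overline U$. On a ball we regard weights as functions.

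\begin{definition}
For a smooth weight $w$, let $B_k^w$ be the Bergman function of the norm $\|\cdot\|_{dV,kw}$. Let $\MA_+(w)$ be the form equal to $\MA(w)$ where $dd^cw>0$, and to zero elsewhere.
\end{definition}

The determinant is monotone on positive matrices. So wherever $u$ is smooth and psh,
\begin{equation}\label{mono}
dd^cw\le dd^cu\quad\Longrightarrow\quad\MA_+(w)\le\MA(u).
\end{equation}

\begin{lemma}\label{morse}
For a smooth weight $w$ we have $B^w_k\le C_wk^n$ on $X$, and pointwise
$$\limsup_{k\to\infty}k^{-n}B^w_k\,dV\le\MA_+(w).$$
\end{lemma}

\begin{proof}
Given $x\in X$, choose coordinates centred at $x$ and a trivialization of $L$ such that $dV$ agrees with Lebesgue measure $d\lambda$ at $x$, and
$$w=q+O(|z|^3),\qquad q=\sum a_j|z_j|^2 .$$
Let $\Delta_r$ be the polydisc of radius $r$, and fix $R>0$. On $\Delta_{R/\sqrt k}$ we have $kw-kq=o(1)$ as $k\to\infty$. Since $q$ depends only on the $|z_j|$, the submean inequality gives, for all $s\in H^0(X,kL)$,
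$$|s(0)|^2\,k^{-n}\int_{\Delta_R}e^{-q}d\lambda\ \le\ \int_{\Delta_{R/\sqrt k}}|s|^2e^{-kq}d\lambda\ \le\ (1+o(1))\,\|s\|^2_{dV,kw}.$$
Now $B^w_k(x)$ is the maximum of $|s(0)|^2$ over sections of norm one, so
$$k^{-n}B^w_k(x)\le(1+o(1))\Big(\int_{\Delta_R}e^{-q}d\lambda\Big)^{-1}.$$
By compactness, the size of the chart, the $a_j$ and the error terms can be controlled uniformly in $x$. Taking $R=1$ gives the first claim. For the second, let $k\to\infty$ and then $R\to\infty$. The bound tends to $\pi^{-n}a_1\cdots a_n$ if all $a_j>0$, and to zero otherwise. This is the density of $\MA_+(w)$ at $x$.
\end{proof}

Integrating the first bound gives $N_k=O(k^n)$, so the measures $\beta_k$ have bounded mass. From now on $\beta$ is the weak limit of an arbitrary convergent subsequence. It is carried by $K$, and it suffices to prove that $\beta=\MA(\psi)$.

\begin{lemma}\label{key}
For every smooth weight $w$ on $L$,
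$$\int_X(\varphi-w)\,d\beta\le\int_X(\psi-w)_+\,\MA_+(w).$$
\end{lemma}

\begin{proof}
The function $f:=(\psi-w)_+$ is bounded and measurable, and $w+f\ge\psi$. To a nonzero $s\in H^0(X,kL)$ attach the two probability measures
$$p_s:=\frac{|s|^2e^{-k\varphi}\,\mu}{\|s\|^2_{\mu,k\varphi}},\qquad q_s:=\frac{|s|^2e^{-kw}\,dV}{\|s\|^2_{dV,kw}}.$$
Jensen's inequality and the bound $|s|^2e^{-kw}\le C_wk^n\|s\|^2_{dV,kw}$ from Lemma \ref{morse} give
$$\exp\Big(k\int(\varphi-w)\,dp_s\Big)\le\frac{\int|s|^2e^{-kw}d\mu}{\|s\|^2_{\mu,k\varphi}}\le C_wk^n\mu(K)\,\frac{\|s\|^2_{dV,kw}}{\|s\|^2_{\mu,k\varphi}}.$$
Jensen's inequality and (\ref{growth}) give
$$\exp\Big(-k\int f\,dq_s\Big)\le\frac{\int|s|^2e^{-k(w+f)}dV}{\|s\|^2_{dV,kw}}\le D_k\,\frac{\|s\|^2_{\mu,k\varphi}}{\|s\|^2_{dV,kw}}.$$
When we multiply these inequalities the norms cancel, leaving
\begin{equation}\label{one}
\int(\varphi-w)\,dp_s\le\int f\,dq_s+\varepsilon_k,\qquad\varepsilon_k:=\frac1k\log\big(C_wk^n\mu(K)D_k\big)\to0 .
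\end{equation}
By the spectral theorem, $H^0(X,kL)$ has a basis $\{s_i\}$ that is orthogonal for both scalar products. For this basis, $\sum p_{s_i}=B_{k\varphi}\,\mu$ and $\sum q_{s_i}=B^w_k\,dV$. Summing (\ref{one}) over it and dividing by $k^n$ yields
$$\int(\varphi-w)\,d\beta_k\le\int f\,k^{-n}B^w_k\,dV+\varepsilon_k\frac{N_k}{k^n}.$$
The last term tends to zero. By Lemma \ref{morse} the functions $fk^{-n}B_k^w$ are uniformly bounded, and Fatou's lemma shows that the upper limit of their integrals is at most $\int f\,\MA_+(w)$.
\end{proof}

The next lemma disposes of both $Z$ and the exceptional set in (\ref{qe}).

\begin{lemma}\label{polar}
The measure $\beta$ does not charge pluripolar sets.
\end{lemma}

\begin{proof}
Let $U$ be a ball and $\rho\le0$ a psh function near $\overline U$, not identically $-\infty$ on $U$. Let $\chi\in C^\infty_c(U)$ with $0\le\chi\le1$. A pluripolar set is covered by countably many sets of the form
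$$E=\{\rho=-\infty\}\cap\{\chi=1\},$$
so it is enough to show that $\beta(E)=0$.

Convolution gives smooth psh functions $\rho_j\le0$ on $U$ decreasing to $\rho$. Fix a smooth weight $h\ge\psi$ on $X$. For $M,\delta>0$ consider the smooth weight
$$w:=h-M\chi^2(1-e^{u}),\qquad u:=\delta\rho_j .$$
Completing a square gives
\begin{align*}
i\partial\bar\partial(\chi^2e^u)=e^u\big[\,&\chi^2\,i\partial\bar\partial u+i(\chi\partial u+2\partial\chi)\wedge(\chi\bar\partial u+2\bar\partial\chi)\\
&+2\chi\,i\partial\bar\partial\chi-2i\,\partial\chi\wedge\bar\partial\chi\,\big].
\end{align*}
The first two terms in the bracket are nonnegative, and $e^u\le1$. Hence there is a constant $A>0$, independent of $\delta$ and $j$, such that $w+A|z|^2$ is psh on $U$. This function is also bounded independently of $\delta$ and $j$.

Since $(\psi-w)_+\le h-w\le M\delta\chi^2|\rho_j|$, Lemma \ref{key}, (\ref{mono}) and (B) give
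\begin{align*}
\int(\varphi-h)\,d\beta+M\int\chi^2(1-e^{\delta\rho_j})\,d\beta
&\le M\delta\int_{\supp\chi}|\rho_j|\,\MA(w+A|z|^2)\\
&\le C_M\,\delta\,\|\rho\|_{L^1(U)},
\end{align*}
with $C_M$ independent of $\delta$ and $j$. The integrand $\chi^2(1-e^{\delta\rho_j})$ is nonnegative and increases to $1$ on $E$. Letting $j\to\infty$ and then $\delta\to0$, we obtain
$$M\beta(E)\le\int(h-\varphi)\,d\beta .$$
As $M$ is arbitrary, $\beta(E)=0$.
\end{proof}

\subsection{End of proof of Theorem 1.1}

\begin{proof}
Let $U$ be a ball whose closure misses $Z$, and let $0\le v\in C_c^\infty(U)$. Choose $A>0$ with $-dd^cv\le A\,dd^c|z|^2$.

There are smooth weights $g_j$ that decrease to $\psi$ on $X$ and are psh on a fixed neighbourhood of $\supp v$. Indeed, being upper semicontinuous, $\psi$ is the decreasing limit of some smooth weights $h_j$ on $X$. On $U$ it is also the decreasing limit of its convolutions $\psi_j$, which are psh. Take $g_j=\chi\psi_j+(1-\chi)h_j$, where $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, and $\chi=1$ near $\supp v$.

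Apply Lemma \ref{key} to $w=g_j-tv$, with $t>0$. Then $(\psi-w)_+\le tv$, so by (\ref{mono}),
$$\int(\varphi-g_j)\,d\beta+t\int v\,d\beta\ \le\ t\int v\,\MA(\psi_j+tA|z|^2).$$
As $j\to\infty$ the first integral increases to $\int(\varphi-\psi)\,d\beta$, which is nonnegative by (\ref{qe}) and Lemma \ref{polar}. Using (A) on the right and dividing by $t$, we get
$$\int v\,d\beta\le\int v\,\MA(\psi+tA|z|^2).$$
Letting $t$ decrease to zero gives $\int v\,d\beta\le\int v\,\MA(\psi)$. Thus $\beta\le\MA(\psi)$ on $X\setminus Z$, and hence on $X$, because $\beta(Z)=0$ by Lemma \ref{polar}. By (C),
$$\beta(X)=\lim_{k\to\infty}N_k/k^n=\int_X\MA(\psi).$$
Therefore $\beta=\MA(\psi)$, and the theorem is proved for big $L$.

\medskip
Suppose finally that $L$ is not big. Then $\beta_k(X)=N_k/k^n\to0$, and we need only check that $\MA(\psi)=0$. We use the bigness criterion of Boucksom \cite{Bou} and Popovici \cite[Theorem 1.3]{Pop}, valid on every compact complex manifold: $L$ is big if it has a psh weight $\tau$ with $\int_X(dd^c\tau)_{ac}^n>0$, where $ac$ denotes the absolutely continuous part.

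If $\MA(\psi)\ne0$, there is a ball $U$ on which $\psi$ is bounded and such that $\MA(\psi)$ charges $U'=\{|z|<1/2\}$. By the solution of the Dirichlet problem \cite[Proposition 9.1]{BT}, there is a bounded psh function $g\ge\psi$ on $U$ with $g=\psi$ outside $U'$ and $\MA(g)=0$ on $U'$. The psh functions $g$ and $\psi$ are distinct, so they differ on a set of positive volume. Put $b:=g+\varepsilon(|z|^2-1)$, with $\varepsilon>0$ so small that $\{b>\psi\}$ still has positive volume. As $b\le\psi$ on $U\setminus U'$, the weight $\tau$ equal to $\max(\psi,b)$ on $U$ and to $\psi$ elsewhere is psh. On $U$ we have
$$dd^c\,\frac1j\log(e^{j\psi}+e^{jb})\ \ge\ \frac{e^{jb}}{e^{j\psi}+e^{jb}}\;\varepsilon\,dd^c|z|^2 ,$$
by differentiation when $\psi$ and $g$ are smooth, and by convolution in general. Letting $j\to\infty$ gives $dd^c\tau\ge\varepsilon\mathbf 1_{\{b>\psi\}}\,dd^c|z|^2$ on $U$. By the criterion $L$ is big, a contradiction.
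\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{B04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004), 325--344.

\bibitem{B09} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.

\bibitem{BB} R. Berman, S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{BBWN} R. Berman, S. Boucksom, D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. 207 (2011), 1--27.

\bibitem{BWN} R. Berman, D. Witt Nystr\"om, \emph{Convergence of Bergman measures for high powers of a line bundle}, arXiv:0805.2846.

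\bibitem{Bern03} B. Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over compact complex manifolds}, Contemp. Math. 332 (2003), 1--17.

\bibitem{Bern15} B. Berndtsson, \emph{A comparison principle for Bergman kernels}, arXiv:1501.02440.

\bibitem{BL} T. Bloom, N. Levenberg, \emph{Asymptotics for Christoffel functions of planar measures}, J. Anal. Math. 106 (2008), 353--371.

\bibitem{Bouche} T. Bouche, \emph{Convergence de la m\'etrique de Fubini--Study d'un fibr\'e lin\'eaire positif}, Ann. Inst. Fourier 40 (1990), 117--130.

\bibitem{Bou} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002), 1043--1063.

\bibitem{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

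\bibitem{Pop} D. Popovici, \emph{Regularization of currents with mass control and singular Morse inequalities}, J. Differential Geom. 80 (2008), 281--326; arXiv:math/0603738.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

\bibitem{Yuan} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008), 603--649.

\end{thebibliography}

\end{document}
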